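\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cD}{{\cal D}}

\title{Sharp $L^p$ Rellich inequalities of high order\\ on convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the $L^p$ Rellich inequality of order $m$ with the distance to the boundary. For every $p>1$ and all large $m$ we show that its best constant on any convex domain of $\R^N$ is the one-dimensional constant, and that an infinite series of logarithmic terms can be added. For $p\geq2$ we find the range of validity up to logarithmic factors: the inequality holds for $p\leq cm(\log m)^{-2N-4}$ and fails in every domain for $p\geq Cm(\log m)^3$.

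\noindent{\bf AMS Subject Classification: 26D10 (35A23, 31B30)}\newline
{\bf Keywords: Rellich inequality, polyharmonic operator, best constants, convex domains}
\end{abstract}

\section{Introduction}

Let $p>1$ and let $m$ be a positive integer. Iterating Hardy's inequality gives
\begin{equation}\label{one}
\int_0^\infty|u^{(m)}|^pdt\geq A^p\int_0^\infty\frac{|u|^p}{t^{mp}}dt,\qquad A=\prod_{j=1}^m\Big(j-\frac1p\Big),
\end{equation}
for $u\in C_c^\infty(0,\infty)$, and the constant is sharp; see e.g.\ \cite{SW}. On a domain $\Omega\subset\R^N$ with $d(x)=\dist(x,\partial\Omega)$, the corresponding inequality is
\begin{equation}\label{main}
\int_\Omega|\Delta^{m/2}u|^pdx\geq A^p\int_\Omega\frac{|u|^p}{d^{mp}}dx,\qquad u\in C_c^\infty(\Omega).
\end{equation}
Here $\Delta^{m/2}u$ means $\nabla\Delta^{(m-1)/2}u$ when $m$ is odd.

On convex domains (\ref{main}) is known for $m=1$ \cite{MS,BFT1}, and Owen \cite{O} proved it for $p=2$ and all $m$. Barbatis and Tertikas \cite{BT} added a sharp series of logarithmic terms when $p=m=2$, and Barbatis \cite{B1} did so for $p=2$ and all $m$. These results rest on the identity $\|\Delta^{m/2}u\|_2=\|\nabla^mu\|_2$. For $p\neq2$ it has to be replaced by the Calder\'on--Zygmund inequality, and the constant is lost.

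Sharp $L^p$ inequalities of every order are known when the distance is taken from a point \cite{DH}, or from a surface of codimension greater than $mp$ \cite{BT,B2}. This excludes the boundary. Whether (\ref{main}) holds on convex domains for $p\neq2$ was asked in \cite{B2} for $m=2$. Finding the best constant for general $m$ and $p$ is Problem 3 of the survey \cite{B3}, where it is posed for weakly mean convex domains and noted to be unsolved even for a half-space. See also \cite{BP}, and \cite{CR} for second-order $L^p$ inequalities.

In this paper we solve the problem on convex domains for every $p>1$ and all but finitely many $m$. We also show that the answer changes when $p$ is roughly equal to $m$.

\

{\bf\large Statement of results}

Throughout, $N\geq2$, $q=p/(p-1)$, and all domains are proper subsets of $\R^N$. Functions $u$ are real-valued.

\begin{theorem}\label{thm1}
{\bf (sharp Rellich inequality)} There exists $c_N>0$, depending only on $N$, with the following property. Let $m\geq3$ and $p>1$ satisfy
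\begin{equation}\label{cond}
pq^4\leq\frac{c_N\,m}{(\log m)^{2N+4}}.
\end{equation}
Then (\ref{main}) holds on every convex domain $\Omega\subset\R^N$, and $A^p$ is the best constant for each such domain.
\end{theorem}

For fixed $p$, condition (\ref{cond}) holds for all large $m$. No regularity or boundedness of $\Omega$ is assumed.

For the next theorem let $X_1(t)=(1-\log t)^{-1}$ and $X_i(t)=X_1(X_{i-1}(t))$ for $0<t\leq1$, and put
\[
B=\frac{p-1}{2p}A^p\sum_{j=1}^m\Big(j-\frac1p\Big)^{-2}.
\]

\begin{theorem}\label{thm2}
{\bf (improved Rellich inequality)} Assume (\ref{cond}). Let $\Omega$ be convex with $\sup_\Omega d<\infty$. There exists $D_0$, depending only on $m$, $p$ and $\sup_\Omega d$, such that for $D\geq D_0$ and $u\in C_c^\infty(\Omega)$
\[
\int_\Omega|\Delta^{m/2}u|^pdx\geq A^p\int_\Omega\frac{|u|^p}{d^{mp}}dx+B\sum_{i=1}^\infty\int_\Omega\frac{|u|^p}{d^{mp}}X_1^2X_2^2\cdots X_i^2\,dx,
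\]
where $X_j=X_j(d(x)/D)$.
\end{theorem}

When the distance is taken from a hyperplane, \cite[Theorem 2]{B2} shows that neither $B$ nor the exponent $2$ can be improved at any step of this series.

The last theorem shows that a restriction like (\ref{cond}) is necessary.

\begin{theorem}\label{thm3}
{\bf (large exponents)} There exists $C_N$ such that, if $m\geq2$ and $p\geq C_N\,m(1+\log m)^3$, then (\ref{main}) is false on every domain $\Omega\subset\R^N$.
\end{theorem}

Thus, for $p\geq2$, the transition from validity to failure takes place at $p=m^{1+o(1)}$.

The proof of Theorem \ref{thm1} has two parts. First, $\Delta^{m/2}u$ is orthogonal to polyharmonic functions, so there are many kernels that recover $u$ from it. In Section 2 we find one that is a positive kernel plus an error of relative size about $1/m$, the error having zero mean in the tangential variables. Second, the Schur test for the positive kernel gives the constant $A^p$, with a remainder that behaves like a Dirichlet form. In Section 3 we show that this remainder controls both the error and the curvature of the boundary, at the cost of a factor $(\log m)^2$. Here we use Kober's refinement of Young's inequality \cite{K} and the standard method of comparing Dirichlet forms along paths (see e.g.\ \cite{DS}). Section 4 contains the optimality results.

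\section{A representation formula in the half-space}

From now on $n=N-1$ and $m=2k+\iota$ with $\iota\in\{0,1\}$. The constants $C,c>0$ depend only on $N$ unless stated otherwise. Points of $\R^N_+$ are written $(z,y)$ with $z\in\R^n$ and $y>0$.

We begin with an ordinary differential equation. Let $a\geq0$, let $v^{(j)}(0)=0$ for $j<m$, and let $f=\partial_y^\iota(\partial_y^2-a^2)^kv$. Expanding $\lambda^{-\iota}(\lambda^2-a^2)^{-k}$ in powers of $1/\lambda$ and inverting the Laplace transform, we get
\begin{equation}\label{volt}
(m-1)!\,v(1)=\int_0^1(1-y)^{m-1}\Phi\big((1-y)a\big)f(y)\,dy,\qquad \Phi(x)=\sum_{j=0}^\infty\frac{(k)_j}{j!\,(m)_{2j}}x^{2j}.
\end{equation}
Here $(k)_j=k(k+1)\cdots(k+j-1)$. The coefficient of $x^{2j}$ is positive and at most $1/(j!\,m^j)$. The coefficient of $x^2$ is at least $1/(4m)$.

We set
\[
M=n+7,\qquad \rho=\frac{\log m}{m},\qquad \varepsilon=\frac{(\log m)^{2N+2}}{m},
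\]
\[
\gamma(r)=(4\pi\rho^2)^{-n/2}e^{-r^2/4\rho^2},\qquad K_0(y,r)=(1-y)_+^{m-1}\gamma(r).
\]

\begin{lemma}\label{rep}
For $m\geq m_0(N)$ there is a real $C^1$ function $K_1(y,r)$, $y,r\geq0$, such that
\begin{gather}
\int_{\R^n}K_1(y,|z|)\,dz=0\quad\mbox{for all }y,\label{mean}\\
|K_1|+m^{-1}|\nabla K_1|\leq C\varepsilon(1+my)^{-M}(1+r)^{-M},\label{size}
\end{gather}
and such that, with $K=K_0+K_1$, all $u\in C_c^\infty(\R^N_+)$ satisfy
\begin{equation}\label{repf}
(m-1)!\,u(0,1)=\int_{\R^N_+}K(y,|z|)\,\partial_y^\iota\Delta^ku\,dz\,dy.
\end{equation}
\end{lemma}

{\em Proof.} Let $f=\partial_y^\iota\Delta^ku$. A hat denotes the Fourier transform in $z$, and $a=|\xi|$. Since $\hat\gamma=e^{-\rho^2a^2}$, formula (\ref{repf}) will follow if we write
\[
W(\xi):=(m-1)!\,\hat u(\xi,1)-e^{-\rho^2a^2}\int_0^1(1-y)^{m-1}\hat f(\xi,y)\,dy
\]
in the form $\int_0^\infty\hat K_1\hat f\,dy$. Put $R=(\log m)^2$, and fix a smooth function $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. We take $K_1=K'+K''$, where $K'$ represents $\chi(a/R)W$ and $K''$ represents $(1-\chi(a/R))W$.

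{\em Low frequencies.} By (\ref{volt}) we can take
\[
\hat K'=(1-y)_+^{m-1}\chi(a/R)\Psi,\qquad \Psi=\Phi\big((1-y)a\big)-e^{-\rho^2a^2}.
\]
This vanishes at $\xi=0$. The functions $\Psi$ and $\partial_y\Psi$ are entire in $\xi$. For $0\leq y\leq1$ they are bounded by $CR^2/m$ on the complex ball of radius $4R$. By Cauchy's estimates, their derivatives of order at most $M$ obey the same bound on $\{a\leq2R\}$. Now $R^{n+2}/m=\varepsilon$ and $(1-y)_+^{m-2}\leq C(1+my)^{-M}$. Hence $K'$ satisfies (\ref{size}).

{\em High frequencies.} Let $g=\partial_y^\iota(\partial_y+a)^{2k}\hat u$. The Laplace transforms in $y$ satisfy
\[
{\cal L}\hat u=\lambda^{-\iota}(\lambda+a)^{-2k}{\cal L}g,\qquad {\cal L}\hat f=b^k{\cal L}g,\qquad b=b(\lambda)=\frac{\lambda-a}{\lambda+a}.
\]
Inverting on the line ${\rm Re}\,\lambda=m$ we obtain $W=\int_0^\infty hg\,dy$, where
\[
h=\frac{(m-1)!}{2\pi i}\int_{{\rm Re}\,\lambda=m}e^{\lambda(1-y)}E\,d\lambda,\qquad E=\lambda^{-\iota}(\lambda+a)^{-2k}-e^{-\rho^2a^2}\lambda^{-m}b^k.
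\]
On this line $|b|\leq1$, $|\lambda+a|\geq\max\{|\lambda|,m+a\}$, and $|\partial_a^jb|\leq C_jm^{-j}$. So for $j\leq2M\leq k/2$,
\begin{equation}\label{E}
m^m|\partial_a^jE|\leq C\Big(\frac m{|\lambda|}\Big)^k\bigg[\Big(1+\frac am\Big)^{-k}+\Big(\frac{m|b|}{|\lambda|}\Big)^{k/2}e^{-\rho^2a^2/2}\bigg].
\end{equation}
Suppose $a\leq m$. We claim that $(m|b|/|\lambda|)^2\leq1-a/(2m)$. If $|{\rm Im}\,\lambda|\geq m$, this holds because $m^2/|\lambda|^2\leq1/2$. Otherwise it holds because $|b|^2=1-4ma/|\lambda+a|^2\leq1-4a/(5m)$. As $k\geq m/3$, the bracket in (\ref{E}) is therefore at most $2e^{-a/24}$. For $a\geq m$ the bracket is at most
\[
(1+a/m)^{-k}+\exp\big(-(a/m)^2(\log m)^2/2\big).
\]
Hence, given any $L$, the bracket is at most $C_L(ma)^{-L}$ for all $a\geq R$, once $m$ is large.

Fix a smooth function $\vartheta$ equal to $1$ on $[0,\infty)$ and to $0$ on $(-\infty,-1]$. Define
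\[
h_1=\vartheta(my)\big(1-\chi(a/R)\big)h,\qquad y\in\R.
\]
We have $(m-1)!\,e^mm^{-m}\leq C$ and $\int|\lambda|^j(m/|\lambda|)^k|d\lambda|\leq Cm^{j+1}$ for $j\leq3$. Therefore, for large $m$,
\begin{equation}\label{h1}
|\partial_y^j\partial_\xi^\alpha h_1|\leq C(ma)^{-3M-1}e^{-my},\qquad j\leq3,\quad|\alpha|\leq2M,
\end{equation}
and $h_1$ vanishes unless $y\geq-1/m$ and $a\geq R$.

Let $\tilde h_1(\tau,\xi)$ be the Fourier transform of $h_1$ in $y$. Let $K''$ be the function on $\R^N$ whose full Fourier transform is $b(i\tau)^k\tilde h_1$. It is real and radial in $z$, and it satisfies (\ref{mean}). Since $b(-i\tau)=b(i\tau)^{-1}$, and since $g$ and $\hat f$ are supported in $y>0$, Parseval's identity gives
\[
\big(1-\chi(a/R)\big)W=\int h_1g\,dy=\int_0^\infty\hat K''\hat f\,dy.
\]
For $a\geq1$, the derivatives of $b(i\tau)^k$ in $(\tau,\xi)$ of order at most $2M$ are bounded by $Cm^{2M}$. By (\ref{h1}), those of $b(i\tau)^k\tilde h_1$ are bounded by $Cm^{-M-1}(1+|\tau|)^{-3}a^{-3M-1}$. Consequently
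\[
|K''|+|\nabla K''|\leq Cm^{-M-1}(1+|y|+|z|)^{-2M},
\]
which implies (\ref{size}) for $K''$. $\hfill//$

\section{The improved Rellich inequality}

We assume (\ref{cond}) throughout this section. Taking $c_N$ small ensures that $m\geq m_0(N)$.

We first work in a bounded open convex polytope $P$, with constants that do not depend on $P$. Let $\Sigma=\partial P$, with surface measure $dw$. We ignore the null set of points of $\Sigma$ that are not interior to a facet. For $w\in\Sigma$ let $\nu(w)$ be the inner unit normal, and let $\ell(w)>0$ be the largest $t$ with $B(w+t\nu(w),t)\subset P$. Up to null sets, the map
\[
(w,t)\mapsto w+t\nu(w),\qquad 0<t<\ell(w),
\]
is a measure-preserving bijection onto $P$. In these coordinates the distance to $\Sigma$ is $t$.

In the next two lemmas $w,w'\in\Sigma$, and we write $r=|w-w'|$, $\nu=\nu(w)$, $\nu'=\nu(w')$ and $\ell=\ell(w)$. The volume of the unit ball of $\R^n$ is $\omega_n$.

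\begin{lemma}\label{geom}
For all $R>0$:

{\rm(i)} $0\leq(w'-w)\cdot\nu\leq r^2/(2\ell)$ and $|\nu-\nu'|\leq2r/\ell$;

{\rm(ii)} $|\Sigma\cap B(w',R)|\leq\min\{C,\,1+C(r+R)/\ell\}\,\omega_nR^n$;

{\rm(iii)} $|\Sigma\cap B(w,R)|\geq(1-CR/\ell)\,\omega_nR^n$.
\end{lemma}

{\em Proof.} The first part of (i) says that $w'$ lies in the closed supporting half-space at $w$ and outside the ball $B_0=B(w+\ell\nu,\ell)$. Since $B_0$ lies in the supporting half-space at $w'$, we also have
\[
\frac\ell2|\nu-\nu'|^2=\ell(1-\nu\cdot\nu')\leq(w-w')\cdot\nu'\leq(w-w')\cdot(\nu'-\nu)\leq r|\nu-\nu'|.
\]
This proves (i).

The bound $CR^n$ in (ii) follows from the monotonicity of surface area for convex sets. For the other bound we may assume $r+R\leq\ell/2$. By (i), the normals on $\Sigma\cap B(w',R)$ have $\nu$-component at least $1-2(r+R)^2/\ell^2\geq1/2$. So the projection along $\nu$ is injective on this set, with Jacobian at least $1-2(r+R)^2/\ell^2$. Its image lies in a ball of radius $R$, and (ii) follows.

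For (iii) let $R<\ell$, $z\perp\nu$ and $|z|<R(1-R/\ell)$. The line $w+z+\R\nu$ enters $B_0$ at height at most $|z|^2/\ell$. Hence it meets $\Sigma$ within distance $|z|+|z|^2/\ell<R$ of $w$. The projection of $\Sigma\cap B(w,R)$ therefore contains all such $z$. $\hfill//$

\

We now introduce some symmetric kernels on $\Sigma$. For $s,t>0$ let
\[
Z_t(w)=\max\Big\{1,\int_\Sigma t^{-n}\gamma(r/t)\,dw'\Big\},\qquad G_t(w,w')=\frac{t^{-n}\gamma(r/t)}{Z_t(w)Z_t(w')},
\]
\[
H_{t,s}(w,w')=t^{-n}K_1(s/t,r/t),\qquad \kappa_t(w,w')=t^{-n}(1+r/t)^{-n-1}.
\]
Lemma \ref{geom}(ii) gives $Z_t\leq C$ and $\int\kappa_t\,dw'\leq C$. In particular
\begin{equation}\label{Glow}
G_t\geq c(\rho t)^{-n}\quad\mbox{for }r\leq\rho t.
\end{equation}
Moreover $G_t1:=\int G_t\,dw'\leq1$, and the Gaussian is a positive definite function on $\R^N$. So $0\leq G_t\leq I$ as an operator on $L^2(\Sigma)$.

We always write $\sigma=s/t$, and we put
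\[
\Xi(w,t)=\min\{1,\,mt/\ell(w)\}.
\]

\begin{lemma}\label{comp}
For all $s,t>0$,
\begin{equation}\label{H}
|H_{t,s}|\leq\frac{C\varepsilon\kappa_t}{(1+m\sigma)^3},\qquad \Big|\int_\Sigma H_{t,s}(w,w')\,dw'\Big|\leq\frac{C\varepsilon\,\Xi(w,t)}{(1+m\sigma)^3}.
\end{equation}
Suppose also that $t<\ell(w)$ and $s<\ell(w')$, and write $w'+s\nu'=w+z+y\nu$ with $z\perp\nu$. Then
\begin{equation}\label{rem}
\Big|t^{-n}K\Big(\frac yt,\frac{|z|}t\Big)-(1-\sigma)_+^{m-1}G_t-H_{t,s}\Big|\leq\frac{C\varepsilon\,\Xi(w,t)}{(1+m\sigma)^3}\,(\kappa_t+\kappa_{\rho t}).
\end{equation}
\end{lemma}

{\em Proof.} By scaling we may take $t=1$. The first bound in (\ref{H}) follows from (\ref{size}). It gives the second bound with $1$ in place of $\Xi$. By (\ref{mean}) we also have
\[
\int_\Sigma K_1(s,r)\,dw'=-\int_0^\infty\big(|\Sigma\cap B(w,R)|-\omega_nR^n\big)\,\partial_rK_1(s,R)\,dR.
\]
By Lemma \ref{geom} and (\ref{size}), this is at most $Cm\varepsilon\ell^{-1}(1+ms)^{-M}$ in absolute value. This proves (\ref{H}).

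For (\ref{rem}) we have $\ell>1$. Since $P$ lies in the supporting half-space at $w$, we have $y\geq s$. Hence $r\leq y+|z|+s\leq2(y+|z|)$. Lemma \ref{geom}(i) gives
\[
0\leq y-s\leq r^2/\ell,\qquad \big||z|-r\big|\leq(r^2+2rs)/\ell.
\]
Let $(y_*,r_*)$ lie on the segment from $(s,r)$ to $(y,|z|)$. Then $y_*\geq s$ and $y_*+r_*\geq r/2$. For $h\in\{\rho,1\}$ we have $h\geq1/m$, so $(1+my_*)(1+r_*/h)\geq(1+r/h)/2$. Therefore
\begin{equation}\label{env}
(1+my_*)^{-M}(1+r_*/h)^{-M}\leq C(1+ms)^{-4}(1+r/h)^{-n-3}.
\end{equation}
We use (\ref{size}) and (\ref{env}) with $h=1$, first at the two endpoints and then in the mean value theorem. This gives
\[
|K_1(y,|z|)-K_1(s,r)|\leq C\varepsilon\min\{1,m/\ell\}(1+ms)^{-3}\kappa_1.
\]
Next,
\[
K_0+m^{-1}|\partial_yK_0|+\rho|\partial_rK_0|\leq C\rho^{-n}(1+my)^{-M}(1+r/\rho)^{-M}.
\]
Since $m\rho^2\leq\varepsilon$ and $1/m\leq\varepsilon$, we have $mr^2+rs/\rho\leq C\varepsilon(1+r/\rho)^2(1+ms)$. The mean value theorem and (\ref{env}) with $h=\rho$ now give
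\[
|K_0(y,|z|)-K_0(s,r)|\leq C\varepsilon\ell^{-1}(1+ms)^{-3}\kappa_\rho.
\]
Finally, by Lemma \ref{geom}(ii), both $Z_1(w)$ and $Z_1(w')$ are at most $1+C(r+\rho)/\ell$. Hence
\[
|K_0(s,r)-(1-s)_+^{m-1}G_1|\leq C\rho\,\ell^{-1}(1+ms)^{-3}\kappa_\rho.
\]
As $\rho\leq\varepsilon$ and $1/\ell\leq\Xi(w,1)$, these three estimates imply (\ref{rem}). $\hfill//$

\

Theorems \ref{thm1} and \ref{thm2} will both follow from one proposition. Let $\theta$ be a smooth positive function on $(0,\infty)$ such that
\begin{equation}\label{theta}
\Big|\Big(t\frac d{dt}\Big)^j\log\theta\Big|\leq\delta,\qquad j=1,\ldots,m.
\end{equation}
The choice $\theta=1$ suffices for Theorem \ref{thm1}. Define
\[
f_0=(\theta/t)^{1/p},\qquad v_0=(\theta/t)^{1/q},\qquad u_0(t)=\int_0^t\frac{(t-s)^{m-1}}{(m-1)!}f_0(s)\,ds,\qquad g_0=(-1)^mv_0^{(m)}.
\]
For $\theta=1$ we have $u_0=A^{-1}t^mf_0$ and $g_0=At^{-m}v_0$. We fix $\delta=\delta(m,p)\leq(8q\log m)^{-1}$ so small that, under (\ref{theta}), these two relations hold up to factors between $1/2$ and $2$. Integration by parts gives
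\[
v_0(s)=\int_s^\infty\frac{(t-s)^{m-1}}{(m-1)!}g_0(t)\,dt.
\]

\begin{proposition}\label{prop}
Assume (\ref{cond}) and (\ref{theta}), and let $V=g_0/u_0^{p-1}$. If $\Omega$ is convex, then
\[
\int_\Omega|\Delta^{m/2}u|^pdx\geq\int_\Omega V(d)|u|^pdx,\qquad u\in C_c^\infty(\Omega).
\]
\end{proposition}

{\em Proof.} There are bounded convex polytopes increasing to $\Omega$, and their distance functions converge to $d$ uniformly on the support of $u$. So we may assume that $\Omega=P$.

{\em Step 1. Notation.} Let $\nu^0=1$ and $\nu^1=\nu$. For $t<\ell(w)$ define
\[
F_t(w)=\frac{(\Delta^{m/2}u)(w+t\nu)}{f_0(t)},\qquad U_t(w)=\frac{u(w+t\nu)}{u_0(t)}\,\nu^\iota,
\]
and set $F_t(w)=U_t(w)=0$ for $t\geq\ell(w)$. These functions are scalar for even $m$ and $\R^N$-valued for odd $m$. Put
\[
\cF=|F|^{p/2-1}F,\qquad \cU=|U|^{p/2-1}U,\qquad \Gamma=|U|^{p-2}U.
\]
We write $\|\cdot\|$ for the norm of $L^2(\Sigma)$. The two sides of the inequality to be proved are
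\[
I_F=\int_0^\infty\|\cF_s\|^2f_0v_0\,ds,\qquad I_U=\int_0^\infty\|\cU_t\|^2g_0u_0\,dt.
\]
Consider the measures
\[
d\pi=\frac{t^{m-1}}{(m-1)!}g_0(t)f_0(s)\,ds\,dt,\qquad d\pi_0=(1-\sigma)_+^{m-1}d\pi,\qquad d\mu=\theta(t)\frac{dt}t.
\]
The marginals of $\pi_0$ are $f_0v_0\,ds$ and $g_0u_0\,dt$, and the latter is comparable to $\mu$. The number
\[
\frac A{(m-1)!}=\frac1q\prod_{j=1}^{m-1}\Big(1+\frac1{qj}\Big)
\]
is comparable to $m^{1/q}/q$. So $d\pi$ is comparable to $q^{-1}(m\sigma)^{1/q}(\theta(s)/\theta(t))^{1/p}\,\sigma^{-1}d\sigma\,d\mu(t)$. By (\ref{theta}),
\begin{equation}\label{slow}
\theta(Lt)\leq e^{\delta|\log L|}\theta(t)\quad(L,t>0),\qquad\mbox{and}\qquad m^\delta\leq2.
\end{equation}
It follows that
\begin{gather}
d\pi_0\geq\frac cq\,\frac{d\sigma}\sigma\,d\mu(t)\qquad\mbox{for }\frac1{4m}\leq\sigma\leq\frac1m,\label{pilow}\\
\frac{d\pi}{(1+m\sigma)^3}\leq C\,d\bar\pi,\qquad d\bar\pi:=\varphi(\sigma)\frac{d\sigma}\sigma\,d\mu(t),\qquad\varphi(\sigma)=\frac{(m\sigma)^{1/(2q)}}{q(1+m\sigma)^2}.\label{piup}
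\end{gather}
With the notation $\langle L\rangle=(1+|\log L|)^2e^{\delta|\log L|}$ we have
\begin{equation}\label{mom}
\int_0^\infty\varphi(\sigma)\frac{d\sigma}\sigma\leq C,\qquad\int_0^\infty\varphi(\sigma)\langle m\sigma\rangle\frac{d\sigma}\sigma\leq Cq^2.
\end{equation}

In the integrals over $\Sigma\times\Sigma$ below, $\cU_t$ and $\Gamma_t$ are evaluated at $w$, while $\cF_s$ and $F_s$ are evaluated at $w'$, unless other arguments are shown. The remainder that will control all errors is $\cD=\int Q_{t,s}\,d\pi_0$, where
\begin{align*}
Q_{t,s}&=\|\cF_s\|^2+\|\cU_t\|^2-2(G_t\cF_s,\cU_t)_{L^2(\Sigma)}\\
&=\iint G_t|\cF_s-\cU_t|^2dw\,dw'+\int(1-G_t1)\big(|\cF_s|^2+|\cU_t|^2\big)dw.
\end{align*}
Note that $\cD\leq2(I_F+I_U)<\infty$.

{\em Step 2. Estimates in terms of $\cD$.} We claim that, for $h\in\{\rho,1\}$,
\begin{gather}
\int\|\cF_s-\cU_t\|^2d\bar\pi\leq Cq^3\cD,\label{a}\\
\int\!\!\iint\kappa_{ht}|\cF_s-\cU_t|^2dw\,dw'd\bar\pi\leq Cq^3(\log m)^2\cD,\label{b}\\
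\iint\Xi(w,t)|\cU_t|^2dw\,d\mu\leq Cq(\log m)^2\cD.\label{c}
\end{gather}

For $0\leq\lambda\leq1$, the form $x^2+y^2-2\lambda xy$ dominates both $(x-y)^2/2$ and $(1-\lambda)y^2$. Since $0\leq G_t\leq I$, the spectral theorem gives
\begin{equation}\label{spec}
\|\cF_s-\cU_t\|^2\leq2Q_{t,s},\qquad\iint G_t|\cU_t(w)-\cU_t(w')|^2dw\,dw'\leq2Q_{t,s}.
\end{equation}
Define
\[
E_1(\sigma)=\int\|\cF_{\sigma t}-\cU_t\|^2d\mu,\qquad E_2(L)=\int\|\cU_{Lt}-\cU_t\|^2d\mu.
\]
By (\ref{pilow}) and (\ref{spec}),
\[
\int_{1/(4m)}^{1/m}E_1(\sigma)\frac{d\sigma}\sigma\leq Cq\cD.
\]
For $1\leq L\leq2$, inserting $\cF_{\sigma t}$ gives $E_2(L)\leq CE_1(\sigma)+CE_1(\sigma/L)$. Averaging over $1/(2m)\leq\sigma\leq1/m$, we get $E_2(L)\leq Cq\cD$. A general dilation $L$ is a product of at most $1+|\log_2L|$ equal dilations with ratio in $[1/2,2]$. The triangle inequality and (\ref{slow}) therefore give
\begin{equation}\label{E2}
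E_2(L)\leq Cq\langle L\rangle\cD,\qquad L>0.
\end{equation}
Choose $\sigma_0\in[1/(4m),1/m]$ with $E_1(\sigma_0)\leq Cq\cD$. Inserting $\cU_{Lt}$ with $L=\sigma/\sigma_0$, we find
\[
E_1(\sigma)\leq2e^{\delta|\log L|}E_1(\sigma_0)+2E_2(L)\leq Cq\langle m\sigma\rangle\cD.
\]
Together with (\ref{mom}) this proves (\ref{a}).

To prove (\ref{b}), set for $L\geq1$
\[
E_3(L)=\int(L\rho t)^{-n}\iint_{|w-w'|\leq L\rho t}|\cU_t(w)-\cU_t(w')|^2dw\,dw'd\mu.
\]
By (\ref{Glow}) and (\ref{spec}), $E_3(1)\leq C\cD$. For general $L$ we join $(w,t)$ to $(w',t)$ by way of $(w,Lt)$ and $(w',Lt)$. Lemma \ref{geom}(ii), (\ref{slow}) and (\ref{E2}) give
\[
E_3(L)\leq CE_2(L)+CL^\delta E_3(1)\leq Cq\langle L\rangle\cD.
\]
We decompose $\kappa_{ht}$ dyadically and use $1\leq h/\rho\leq m$ to obtain
\[
\int\!\!\iint\kappa_{ht}|\cU_t(w)-\cU_t(w')|^2dw\,dw'd\mu\leq C\sum_{j=0}^\infty2^{-j}E_3(2^jh/\rho)\leq Cq(\log m)^2\cD.
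\]
Inserting $\cU_t(w')$ and using (\ref{a}) and (\ref{mom}), we get (\ref{b}).

To prove (\ref{c}), let $\ell(w)\leq t<2\ell(w)$. Then $\cU_t(w)=0$, so for $j\geq1$
\[
\theta(2^{-j}t)|\cU_{2^{-j}t}(w)|^2\leq j\,2^{j\delta}\sum_{i=1}^\infty\theta(2^{-i}t)|\cU_{2^{1-i}t}(w)-\cU_{2^{-i}t}(w)|^2.
\]
Also $\Xi(w,2^{-j}t)\leq\min\{1,2^{1-j}m\}$, and
\[
\sum_{j\geq1}j\,2^{j\delta}\min\{1,2^{1-j}m\}\leq C(\log m)^2.
\]
We sum over $j$ and integrate with respect to $dw\,dt/t$. The left-hand side of (\ref{c}) is then at most $C(\log m)^2E_2(2)$, and (\ref{c}) follows from (\ref{E2}).

{\em Step 3. Conclusion.} Kober's inequality \cite{K} states that for $\alpha,\beta\geq0$
\[
\min\Big\{\frac1p,\frac1q\Big\}(\alpha-\beta)^2\leq\frac{\alpha^2}p+\frac{\beta^2}q-\alpha^{2/p}\beta^{2/q}\leq\max\Big\{\frac1p,\frac1q\Big\}(\alpha-\beta)^2.
\]
We deduce that
\begin{equation}\label{Y}
\frac1{pq}|\cF-\cU|^2\leq Y:=\frac{|\cF|^2}p+\frac{|\cU|^2}q-\Gamma\cdot F\leq2|\cF-\cU|^2.
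\end{equation}
Indeed, all terms in (\ref{Y}) are affine in the cosine of the angle between $F$ and $U$, so it is enough to check the angles $0$ and $\pi$. The first case is Kober's inequality with $\alpha=|\cF|$ and $\beta=|\cU|$. In the second, $Y$ lies between $\alpha^2/p+\beta^2/q$ and twice this quantity, and $\alpha^2/p+\beta^2/q\geq(\alpha+\beta)^2/(pq)$.

For $t<\ell(w)$ we apply Lemma \ref{rep}, rescaled, in the supporting half-space at $w$. With $y,z$ as in Lemma \ref{comp}, it gives
\[
u(w+t\nu)=\frac{t^{m-1}}{(m-1)!}\iint t^{-n}K\Big(\frac yt,\frac{|z|}t\Big)\,\nu^\iota\cdot F_s(w')\,f_0(s)\,dw'ds.
\]
Multiplying by $g_0(t)\,\Gamma_t(w)\cdot\nu^\iota$ and integrating, we obtain
\[
I_U=\int\!\!\iint t^{-n}K\Big(\frac yt,\frac{|z|}t\Big)\,\Gamma_t\cdot F_s\,dw\,dw'd\pi.
\]
The integrand vanishes unless $t<\ell(w)$ and $s<\ell(w')$. So (\ref{rem}) and (\ref{piup}) give
\[
\frac1p(I_F-I_U)=\frac{I_F}p+\frac{I_U}q-I_U\geq T_1-|T_2|-CT_3,
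\]
where
\begin{align*}
T_1&=\frac{I_F}p+\frac{I_U}q-\int\!\!\iint G_t\,\Gamma_t\cdot F_s\,dw\,dw'd\pi_0,\\
T_2&=\int\!\!\iint H_{t,s}\,\Gamma_t\cdot F_s\,dw\,dw'd\pi,\\
T_3&=\varepsilon\int\!\!\iint\Xi(w,t)(\kappa_t+\kappa_{\rho t})|\Gamma_t||F_s|\,dw\,dw'd\bar\pi.
\end{align*}

By the form of the marginals of $\pi_0$ and by (\ref{Y}),
\[
T_1=\int\bigg\{\iint G_tY\,dw\,dw'+\int(1-G_t1)\Big(\frac{|\cF_s|^2}p+\frac{|\cU_t|^2}q\Big)dw\bigg\}d\pi_0\geq\frac{\cD}{pq}.
\]

In $T_2$ we substitute $\Gamma_t\cdot F_s=|\cF_s|^2/p+|\cU_t|^2/q-Y$. In each of the first two terms we integrate $H_{t,s}$ over the variable on which the other factor does not depend. The symmetry of $H_{t,s}$, together with (\ref{H}), (\ref{piup}) and (\ref{Y}), gives
\[
|T_2|\leq C\varepsilon\iint\Xi(w,t)\big(|\cF_s(w)|^2+|\cU_t(w)|^2\big)dw\,d\bar\pi+C\varepsilon\int\!\!\iint\kappa_t|\cF_s-\cU_t|^2dw\,dw'd\bar\pi.
\]
Here we use $|\cF_s|^2\leq2|\cU_t|^2+2|\cF_s-\cU_t|^2$ and $\Xi\leq1$. In $T_3$ we use
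\[
|\Gamma_t||F_s|\leq|\cU_t|^2+|\cF_s|^2\leq3|\cU_t|^2+2|\cF_s-\cU_t|^2.
\]
Then (\ref{mom}) and (\ref{a})--(\ref{c}) yield $|T_2|+T_3\leq C\varepsilon q^3(\log m)^2\cD$. Altogether,
\[
\frac1p(I_F-I_U)\geq\Big(\frac1{pq}-\frac{Cq^3(\log m)^{2N+4}}m\Big)\cD.
\]
The right-hand side is non-negative under (\ref{cond}) if $c_N$ is small enough. $\hfill//$

\

{\em Proof of Theorem \ref{thm1}.} Take $\theta=1$ in Proposition \ref{prop}. Then $V(t)=A^pt^{-mp}$, and we obtain (\ref{main}). The optimality of the constant is proved in Section 4. $\hfill//$

\

{\em Proof of Theorem \ref{thm2}.} In this proof constants depend on $m$ and $p$, and a dot denotes $t\,d/dt$. Let
\[
P_i=X_1\cdots X_i,\qquad\eta=\sum_{i=1}^\infty P_i,\qquad\zeta=\sum_{i=1}^\infty P_i^2.
\]
These series converge on $(0,1)$ \cite{BFT2}. From $\dot P_i=P_i(P_1+\cdots+P_i)$ we get $\dot\eta=(\eta^2+\zeta)/2$, and the $j$th dot derivative of $\eta$ is $O(\eta^{j+1})$. Also $\eta(t)=X_1(t)\big(1+\eta(X_1(t))\big)$, so $\eta/X_1\to1$ as $t\to0$.

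Let $\chi$ be as in Section 2. We take $\theta=e^{p\psi}$ with
\[
\dot\psi=-\frac1p\big(\eta+\beta X_1^2\big)\chi(t/t_0).
\]
The constant $\beta>0$ is chosen below. Given $\beta$, we take $t_0$ so small that $\beta X_1(2t_0)\leq1$ and (\ref{theta}) holds. For $t<t_0$ the $j$th dot derivative of $\psi$ is $O(X_1^j)$, $1\leq j\leq m$, with constants independent of $\beta$.

Put $\lambda_j=j-1/p$, $S_1=\sum_{j=1}^m\lambda_j^{-1}$ and $S_2=\sum_{j=1}^m\lambda_j^{-2}$. We have
\[
\frac{Au_0}{t^mf_0}=\int_0^1e^{\psi(\sigma t)-\psi(t)}dm_0(\sigma),\qquad dm_0=\frac A{(m-1)!}(1-\sigma)^{m-1}\sigma^{-1/p}d\sigma.
\]
Since $\int\sigma^xdm_0=\prod_j(1+x/\lambda_j)^{-1}$, this is a probability measure with $\int\log\sigma\,dm_0=-S_1$ and $\int\log^2\sigma\,dm_0=S_1^2+S_2$. We apply Taylor's formula in $\log\sigma$, noting that $X_1(\sigma t)\leq X_1(t)$. For $t<t_0$ this gives
\[
\log\frac{Au_0}{t^mf_0}=-S_1\dot\psi+\frac{S_2}2\dot\psi^2+\frac{S_1^2+S_2}2\ddot\psi+O(X_1^3).
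\]
Similarly, from $g_0=t^{-m-1/q}\prod_j(\lambda_j-t\,d/dt)\,e^{(p-1)\psi}$ we obtain
\[
\log\frac{t^mg_0}{Av_0}=(p-1)\Big(-S_1\dot\psi-\frac{(p-1)S_2}2\dot\psi^2+\frac{S_1^2-S_2}2\ddot\psi\Big)+O(X_1^3).
\]
Hence
\begin{align*}
\log\frac{t^{mp}V}{A^p}&=-\frac{(p-1)S_2}2\big(p\dot\psi^2+2\ddot\psi\big)+O(X_1^3)\\
&=\frac{(p-1)S_2}{2p}\Big(\zeta+\beta X_1^2\big(4X_1-2\eta-\beta X_1^2\big)\Big)+O(X_1^3),
\end{align*}
where the error term is uniform in $\beta$. If $t_0$ is small, then $4X_1-2\eta-\beta X_1^2\geq X_1$ for $t<t_0$. So a large $\beta$ absorbs the error term. Using $e^x\geq1+x$, we conclude that
\[
V(t)\geq t^{-mp}\big(A^p+B\zeta(t)\big),\qquad 0<t<t_0.
\]
It remains to apply Proposition \ref{prop} to $D^{-1}\Omega$, with $D\geq D_0:=2t_0^{-1}\sup_\Omega d$, and to rescale. $\hfill//$

\section{Optimality}

Every domain $\Omega$ contains a ball whose boundary meets $\partial\Omega$. We choose coordinates so that a point of contact is the origin and the inner normal of the ball there is $e_N=(0,1)$. If $u\in C_c^\infty(\R^N_+)$, then $u(x/\epsilon)$ belongs to $C_c^\infty(\Omega)$ for small $\epsilon$. Moreover $d(x)\leq|x|$, and $d(z,y)\leq y$ if $\Omega$ is convex.

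{\em Optimality in Theorem \ref{thm1}.} By the above and by scaling, the best constant of a convex domain is at most that of $\R^N_+$. The test functions $\phi(y)\chi(|z|/L)$ with $L\to\infty$ show that the latter is at most the best constant in (\ref{one}). Finally let $\phi(y)=y^{m-1/p}\chi(\epsilon|\log y|)$. On the support of $\phi$,
\[
\phi^{(m)}(y)=y^{-1/p}\big(A\chi(\epsilon|\log y|)+O(\epsilon)\big),
\]
so the quotient in (\ref{one}) tends to $A^p$ as $\epsilon\to0$. $\hfill//$

\

{\em Proof of Theorem \ref{thm3}.} It is enough to find a function $u$ in the closure of $C_c^\infty(\R^N_+)$ in $W^{m,p}$, and a ball $B_*$ compactly contained in $\R^N_+$, such that
\begin{equation}\label{goal}
\int_{\R^N_+}|\Delta^{m/2}u|^pdx<A^p\int_{B_*}\frac{|u|^p}{|x|^{mp}}dx.
\end{equation}

For $a=|\xi|>0$ and $g\in L^1(0,\infty)$ let
\[
I_ag(y)=\int_0^y\frac{(y-x)^{m-1}}{(m-1)!}e^{-a(y-x)}g(x)\,dx,
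\]
so that ${\cal L}I_ag=(\lambda+a)^{-m}{\cal L}g$. Then $\partial_y^\iota\Delta^k(e^{i\xi\cdot z}I_ag)=e^{i\xi\cdot z}J_ag$, where
\[
{\cal L}J_ag=\tfrac12(b^k+b^{k+\iota}){\cal L}g
\]
and $b$ is as in Section 2. For odd $m$, the gradient in $z$ of $\Delta^k(e^{i\xi\cdot z}I_ag)$ corresponds in the same way to the multiplier $i\xi\,b^k/(\lambda+a)$.

The function $b^j/(\lambda+a)$ is the Laplace transform of the Laguerre function $e^{-ay}L_j(2ay)$, whose absolute value is at most $1$ for $y\geq0$ \cite[(7.21.3)]{S}. Also $b^j=1-2a\sum_{l<j}b^l/(\lambda+a)$. Therefore
\begin{equation}\label{J}
|J_ag-g|\leq ma\int_0^y|g|,\qquad\big|\nabla_z\Delta^k(e^{i\xi\cdot z}I_ag)\big|\leq a\int_0^y|g|\quad(m\mbox{ odd}).
\end{equation}
For $g=e^{-ay}$ we have $I_ag=y^me^{-ay}/m!$, and $\phi_a:=J_ag$ is the mean of two Laguerre functions. Thus
\[
|\phi_a|\leq1,\qquad\phi_a(y)\geq1-(m+1)ay.
\]

Let $\Lambda=1+\log m$, and let $C_0$ be a large constant to be fixed. Set
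\[
y_1=\frac{C_0\Lambda}m,\qquad a_1=\frac1{(m+1)y_1},\qquad a_0=\frac1{C_0^7m^2},\qquad\alpha=\frac1{C_0^3}.
\]
For $a\leq a_1$ we have $\phi_a\geq0$ on $[0,y_1]$ and $\phi_a\geq1/2$ on $[0,1/m]$. Fix a smooth radial probability density supported in $\{1/2\leq|\xi|\leq1\}$, and let $\mu_0,\mu_1$ be its dilates by $a_0,a_1$. Define
\[
\bar\phi=\int\phi_a\,d\mu_1(\xi),\qquad g=(1-\alpha\bar\phi)\,{\bf 1}_{(0,y_1)},
\]
\[
u(z,y)=\alpha\int e^{i\xi\cdot z}\frac{y^me^{-ay}}{m!}\,d\mu_1(\xi)+\int e^{i\xi\cdot z}I_ag(y)\,d\mu_0(\xi).
\]
The function $u$ is real. Its derivatives up to order $m$ are bounded and rapidly decreasing, and those of order less than $m$ vanish at $y=0$. So $u$ belongs to the required closure.

We first bound $\Delta^{m/2}u$. For $y<y_1$, (\ref{J}) gives
\[
|\partial_y^\iota\Delta^ku|\leq\alpha\bar\phi+g+ma_0y_1=1+ma_0y_1,
\]
and for odd $m$ also $|\nabla_z\Delta^ku|\leq\alpha/m+a_0y_1$. For $y>y_1$ both quantities are at most $\alpha+ma_0y_1$. Hence
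\begin{equation}\label{sup}
\|\Delta^{m/2}u\|_\infty\leq1+C\big(ma_0y_1+\alpha^2/m^2\big).
\end{equation}

Next we bound $u(e_N)$ from below. Let $d\varpi=m(1-y)^{m-1}dy$ on $(0,1)$. This is a probability measure which gives mass at most $e^{-my_1}$ to $\{y>y_1\}$. By (\ref{volt}), for $a_1/2\leq a\leq a_1$,
\[
e^{-a}=\int\Phi\big((1-y)a\big)\phi_a\,d\varpi\geq\int\phi_a\,d\varpi+\frac{ca_1^2}m-Ce^{-my_1}.
\]
Here we used that $(\Phi-1)\phi_a$ is non-negative for $y<y_1$ and at least $ca_1^2/m$ for $y<1/(2m)$. For $a\leq a_0$,
\[
m!\,I_ag(1)\geq e^{-a_0}\int g\,d\varpi\geq1-\alpha\int\bar\phi\,d\varpi-2e^{-my_1}-a_0.
\]
Combining these two estimates we get
\begin{equation}\label{val}
m!\,u(e_N)\geq1+\frac{c\,\alpha a_1^2}m-Ce^{-my_1}-a_0.
\end{equation}

The gain $\alpha a_1^2/m$ is comparable to $C_0^{-5}/(m\Lambda^2)$. Its ratio to each of $ma_0y_1$, $\alpha^2/m^2$, $e^{-my_1}$ and $a_0$ tends to infinity as $C_0\to\infty$, uniformly in $m\geq2$. We can therefore fix $C_0$ so that (\ref{sup}) and (\ref{val}) give
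\[
\|\Delta^{m/2}u\|_\infty\leq1+\delta_0,\qquad m!\,u(e_N)\geq1+4\delta_0,\qquad\delta_0=\frac c{m\Lambda^2}.
\]
From the definition of $u$, $m!\,|\nabla u|\leq Cm$ for $|x-e_N|\leq1/(2m)$. Hence $m!\,u\geq(1+3\delta_0)|x|^m$ on a ball $B_*$ with centre $e_N$ and radius $c\delta_0/m$.

Since $|b|=1$ on the imaginary axis, Plancherel's theorem gives
\[
\|\Delta^{m/2}u\|_2^2\leq C\big(a_1^{-N}+a_0^{-n}y_1\big)\leq Cm^C.
\]
For $p\geq2$ we also have $A^p\geq(m!)^pe^{-2\Lambda}$. Thus the left-hand side of (\ref{goal}) is at most $Cm^C(1+\delta_0)^p$, and the right-hand side is at least $cm^{-C}(1+3\delta_0)^p$. Inequality (\ref{goal}) follows as soon as $p\geq C\Lambda/\delta_0$, that is, for $p\geq C_Nm\Lambda^3$. $\hfill//$

\

{\bf Remark.} Theorems \ref{thm1} and \ref{thm2} need $m$ to be large, and they say nothing about low orders such as $m=2$. Convexity enters through the supporting half-spaces, so the proof does not cover general weakly mean convex domains. We have not tried to optimize the powers of $q$ and of $\log m$ in (\ref{cond}). We do not know whether the logarithmic gap between Theorems \ref{thm1} and \ref{thm3} can be closed.

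\end{document}
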